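\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}_{0,6}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
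\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\cork}{cork}

\begin{document}

\title{The syzygies of the Cox ring of $\overline{M}_{0,6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all multigraded Betti numbers of the Cox ring of $\M$ over every field. The minimal free resolution has length $21$. Its ranks do not depend on the field, except that four of them increase by six in characteristic $2$. The presentation with $40$ generators and $225$ relations, known over $\mathbb C$ by a computer calculation, holds over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The Cox ring of a projective variety collects the sections of all its line bundles in one multigraded algebra. Hu and Keel \cite{HK} showed that this algebra governs the birational geometry of the variety when it is finitely generated. They called such varieties Mori dream spaces, and asked whether $\overline M_{0,n}$ is one. Following negative answers for larger $n$, beginning with \cite{CT,GK,HKL}, Braun \cite{Braun} has recently shown that $\overline M_{0,7}$ is not a Mori dream space in any characteristic. Thus $\M$ is the largest of these spaces whose Cox ring has a finite presentation, or a finite free resolution.

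Two steps of this resolution are known. Castravet \cite{Cas} proved that the Cox ring is generated by the equations of the $25$ boundary divisors and the $15$ Keel--Vermeire divisors. Bernal Guill\'en and Maclagan \cite{BM} found $225$ relations, and proved with a computer that they generate all relations over $\mathbb C$. In characteristic zero the ring is also known to be Gorenstein, because it is factorial and has log terminal singularities \cite{GOST}. Higher syzygies of Cox rings have mostly been studied for surfaces \cite{LV}; complete resolutions for the del Pezzo surfaces of degrees $5$ and $4$ are given in \cite{PW}. Here we find all the terms of the resolution for $\M$, in every characteristic.

The boundary divisors $\delta_I$ are indexed by the set $\cI$ of the $15$ \emph{pairs} $ij$ and the $10$ \emph{splittings} $T=ijk|lmn$ of $\{1,\dots,6\}$. We name a splitting by either of its blocks. The Keel--Vermeire divisors $Q_\pi$ are indexed by the set $\Pi$ of the $15$ matchings $\pi=(ij)(kl)(mn)$. The group $S_6$ permutes the corresponding variables $x_I$, $y_\pi$ up to sign: $x_{ji}=-x_{ij}$, the $x_T$ carry no sign, and $y_{(ij)(kl)(mn)}$ is symmetric within each pair and alternating in the three pairs. The relations of \cite{BM} are the translates of five polynomials:
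\begin{align}
&x_{12}x_{34}x_{125}x_{126}-x_{13}x_{24}x_{135}x_{136}+x_{14}x_{23}x_{145}x_{146},\tag{R1}\label{r1}\\
&x_{135}\,y_{(12)(34)(56)}+x_{14}x_{25}x_{36}x_{124}x_{125}x_{134}+x_{16}x_{23}x_{45}x_{123}x_{126}x_{156},\tag{R2}\label{r2}\\
&x_{12}\,y_{(12)(34)(56)}+x_{13}x_{14}x_{25}x_{26}x_{134}^2-x_{15}x_{16}x_{23}x_{24}x_{156}^2,\tag{R3}\label{r3}\\
&y_{(12)(34)(56)}y_{(12)(35)(46)}-x_{14}x_{15}x_{24}x_{25}x_{36}^2x_{124}^2x_{125}^2\tag{R4}\label{r4}\\
&\qquad+x_{13}x_{16}x_{23}x_{26}x_{45}^2x_{123}^2x_{126}^2,\notag\\
&y_{(12)(34)(56)}y_{(13)(25)(46)}-x_{14}x_{15}x_{24}x_{26}x_{35}x_{36}x_{124}x_{125}x_{134}x_{135}\tag{R5}\label{r5}\\
&\qquad+x_{14}x_{15}x_{23}x_{26}x_{36}x_{45}x_{123}x_{125}x_{134}x_{145}\notag\\
&\qquad-x_{14}x_{16}x_{23}x_{26}x_{35}x_{45}x_{123}x_{126}x_{134}x_{146}\notag\\
&\qquad-x_{15}x_{16}x_{23}x_{24}x_{36}x_{45}x_{123}x_{125}x_{136}x_{156}.\notag
\end{align}
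We take one translate of \eqref{r1} for each set of four indices, and one translate of each of the others for each translate of its first monomial. This gives $15+60+45+45+60=225$ polynomials.

The space $\M$ is smooth and projective over $\Z$, with Picard group $\Z^{16}$. So its Cox ring $R=\bigoplus_{D\in\Z^{16}}H^0(\M\otimes\kk,\cO(D))$ makes sense over any commutative ring $\kk$.

\begin{theorem}\label{t:main}
Let $S=\kk[x_I,y_\pi: I\in\cI,\ \pi\in\Pi]$.
\begin{enumerate}
\item For every commutative ring $\kk$, the Cox ring $R$ is a free $\kk$-module, and is the quotient of $S$ by the $225$ polynomials above.
\item If $\kk$ is a field, then $R$ is Gorenstein, its minimal free resolution over $S$ has length $21$, and its $\Z^{16}$-graded Betti numbers are given by the closed formula \eqref{e:betti}.
\item The total Betti numbers satisfy $b_i=b_{21-i}$. If $\operatorname{char}\kk\neq2$ they are
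\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\
b_i&1&225&2935&20242&93017&312485\\ \hline
i&6&7&8&9&10&\\
b_i&808485&1667599&2811406&3943647&4656930&
\end{array}
\]
If $\operatorname{char}\kk=2$, then $b_7,b_8,b_{13},b_{14}$ are each larger by $6$, and the others are unchanged.
\end{enumerate}
\end{theorem}

The proof needs no computer, and does not assume the main theorems of \cite{Cas} or \cite{BM}. We first resolve the subring $B$ generated by the boundary sections. A vanishing theorem shows that $B$ is Cohen--Macaulay, with canonical module generated by $1$ and the $y_\pi$. The resulting duality reduces the whole resolution to that for $\overline M_{0,5}$ and two small calculations, one on a $3\times3$ grid and one on an octahedron. We obtain the degrees of all syzygies of $R$, though not explicit matrices for the differentials.

Characteristic $2$ is where most care is needed. Castravet's argument uses a quadrangle and its three diagonal points, and these become the Fano plane. Frobenius splitting is not available either, since $\M$ is not split in this characteristic (Corollary~\ref{c:split}).

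Section~\ref{s:ring} gives a concrete model for $R$ and proves that it is finitely generated over every field. The duality is established in Section~\ref{s:duality}, and used in Section~\ref{s:boundary} to resolve $B$. We deduce Theorem~\ref{t:main} in Section~\ref{s:syz}, and apply it to linear systems in Section~\ref{s:linear}.

\section{The Cox ring and its boundary subring}\label{s:ring}

The aim of this section is Proposition~\ref{p:finite}. Until the proof of Theorem~\ref{t:main}, $\kk$ is an algebraically closed field. We write $X=\M$, and $K$ for its canonical class.

We write $ij\subset T$ when $i$ and $j$ lie in one block of $T$. A splitting contains either two pairs of a matching $\pi$ or none. Let $\tau(\pi)$ be the set of four splittings containing none, so that $\tau((12)(34)(56))=\{135,136,145,146\}$. For $\pi\ne\pi'$ the set $\tau(\pi)\cap\tau(\pi')$ has one or two elements. Let $\cI_\pi$ be the seven-element set consisting of $\tau(\pi)$ and the pairs of $\pi$.

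We use the symmetric coordinates on $\Pic(X)$ from \cite[Section 3]{BM}, in which
\[
\delta_{ij}=\e_i+\e_j-\sum_{T\supset ij}\e_T,\qquad \delta_T=2\e_T .
\]
For a class $D=\sum d_i\e_i-\sum o_T\e_T$ we call $d=(d_1,\dots,d_6)$ the \emph{weight} of $D$. Its entries have even sum. Set $h=\sum\e_i$, and $\delta_F=\sum_{I\in F}\delta_I$ for $F\subset\cI$. Then
\begin{equation}\label{e:classes}
Q_\pi=h-\delta_{\tau(\pi)},\qquad -K=2h-\sum_T\delta_T,\qquad
\kappa:=K+\delta_\cI=2Q_\pi+\delta_{\cI_\pi}.
\end{equation}
Let $|D|$ be the linear form with $|\delta_I|=1$ for all $I$. We have $|Q_\pi|=5$ and $|\kappa|=17$.

Let $A\subset\kk[a_1,b_1,\dots,a_6,b_6]$ be the Pl\"ucker algebra, generated by the $p_{ij}=a_ib_j-a_jb_i$ and graded by $\Z^6$. It is factorial, the $p_{ij}$ are prime, and $\kk[M_{0,6}]$ is the weight zero part of $A[p_{ij}^{-1}]$. The order of a function along $\delta_{ij}$ is its $p_{ij}$-adic order. Let $\ord_T f$ be the $s$-adic order of $f$ after multiplying the $a_i$ in one block of $T$, and the $b_i$ in the other, by $s$. Then $\ord_Tp_{ij}$ is $1$ if $ij\subset T$ and $0$ otherwise, and in weight zero $\ord_T$ is twice the order along $\delta_T$. Therefore, with new variables $s_T$, the assignment $x_T=s_T^2$, $x_{ij}=p_{ij}\prod_{T\supset ij}s_T^{-1}$ identifies
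\begin{equation}\label{e:model}
R_D=\{f\in A_d:\ord_Tf\ge o_T\text{ for all }T\}\cdot\prod_Ts_T^{-o_T}.
\end{equation}
The ring $R$ is a normal domain of transcendence degree $19$. Its elements are Laurent polynomials in the $x_I$, and each $x_I$ is prime in $R$.

We often calculate in the chart
\begin{equation}\label{e:chart}
p_{12}=1,\quad p_{1j}=\xi_j,\quad p_{2j}=-1,\quad p_{ij}=\xi_j-\xi_i\qquad(i,j\ge3).
\end{equation}
This substitution is injective on each $A_d$. If $T$ separates $1$ from $2$, then $\delta_T$ is a toric divisor over the $\PP^3$ with coordinates $\xi_j$. So $\ord_Tf$ is then the least order of a term of $f$.

Let $-\Phi_{(ij)(kl)(mn)}$ be the determinant with rows $(a_ia_j,\ a_ib_j+a_jb_i,\ b_ib_j)$ and its analogues for $kl$ and $mn$. Put $y_\pi=\Phi_\pi\prod_{T\in\tau(\pi)}s_T^{-2}$.

\begin{lemma}\label{l:relations}
The $225$ relations hold. The element $y_\pi$ is a section of $Q_\pi$ defined over $\Z$, and is not divisible in $R$ by any $x_I$.
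\end{lemma}

\begin{proof}
The polynomials \eqref{r1}--\eqref{r5} are homogeneous, so we may set all $s_T=1$. They then vanish on substituting \eqref{e:chart} and
\begin{gather*}
\Phi_{(12)(34)(56)}=\xi_5\xi_6-\xi_3\xi_4,\qquad \Phi_{(12)(35)(46)}=\xi_4\xi_6-\xi_3\xi_5,\\
\Phi_{(13)(25)(46)}=\xi_5\xi_6-\xi_4\xi_6-\xi_3\xi_5+\xi_4\xi_5.
\end{gather*}
Let $\pi=(12)(34)(56)$. As $\delta_{12}$ and $\delta_{135}$ are disjoint, \eqref{r2} and \eqref{r3} show that $y_\pi$ is regular over $\Z$. The first displayed formula shows that $\Phi_\pi$ is not divisible by $p_{34}$ or $p_{35}$, and that $\ord_{135}\Phi_\pi=2$ and $\ord_{134}\Phi_\pi=0$. Up to symmetry this covers every $I$.
\end{proof}

Let $S_0=\kk[x_I:I\in\cI]$ and $S_\pi=\kk[x_I:I\notin\cI_\pi]$, polynomial rings in $25$ and $18$ variables.

\begin{lemma}\label{l:toric}
For each $\pi$ we have $R[y_\pi^{-1}]=S_\pi[y_\pi^{\pm1}]$.
\end{lemma}

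\begin{proof}
By \eqref{r2} and \eqref{r3} the image of $\Omega=S_\pi[y_\pi^{\pm1}]$ contains every $x_I$. Thus $\Omega$ embeds in $R[y_\pi^{-1}]$ by transcendence degree. Each $x_I$ is prime in $\Omega$, being a variable or a unit times an irreducible binomial.

The images of the $x_J$, $J\ne I$, in $R/x_IR$ generate a ring of transcendence degree $18$. Indeed, their degrees span $\Pic(X)$, and their Laurent monomials of degree zero include cross-ratios that are coordinates on $\delta_I$. So the prime ideal $x_IR[y_\pi^{-1}]\cap\Omega$ has height one, and equals $x_I\Omega$. Any $f\in R$ is an element of $\Omega$ divided by a monomial in the $x_I$, and this equality lets us cancel the denominator one variable at a time.
\end{proof}

The linear form
\[
m_\pi(D)=\tfrac12\Big(\sum_i d_i-\sum_{T\in\tau(\pi)}o_T\Big)
\]
appears in \cite[Section 5]{BM}. It is $1$ on $\delta_I$ for $I\in\cI_\pi$, and $0$ on the other $\delta_I$. It is $-1$ on $Q_\pi$, and positive on the other $Q_{\pi'}$. By Lemma~\ref{l:toric},
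\begin{equation}\label{e:negative}
R_D=y_\pi^{\,j}\,(S_\pi)_{D-jQ_\pi}\qquad\text{if }m_\pi(D)=-j\le0 .
\end{equation}
In particular at most one $m_\pi$ is negative on an effective class. For $j\geq0$ let $B_j$ be the sum of the $R_D$ with $m_\pi(D)\ge-j$ for all $\pi$, and put $B=B_0$. Regarding $S_\pi$ as a quotient of $S_0$, we get
\begin{equation}\label{e:layers}
L_j:=B_j/B_{j-1}\cong\bigoplus_\pi S_\pi(-jQ_\pi)\qquad(j\ge1).
\end{equation}
That $B$ is generated by the $x_I$ will only be proved in Section~\ref{s:boundary}. A weaker statement follows from a dimension count.

\begin{lemma}\label{l:dimension}
After setting all $y_\pi=0$, the $225$ relations define a subset of $\mathbb A^{25}$ of dimension at most $17$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a component of dimension at least $18$. Let $F\subset\cI$ index the variables vanishing on $Z$, and say $F$ has $f$ pairs and $u$ splittings. Then $f+u\le7$. If $f+u=7$, then $Z$ is a coordinate subspace, so
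\begin{itemize}
\item[$(*)$] every $y$-free term of every relation involves a variable from $F$.
\end{itemize}

Every pair lies in $F$ or in a splitting from $F$. For if this failed for $12$, the translates of \eqref{r1} would express the six $x_{kl}$ with $k,l\ge3$ as rational functions on $Z$ of the other $19$ variables. Those satisfy two coprime binomials, coming from \eqref{r3} for $(12)(34)(56)$ and $(12)(35)(46)$, so $\dim Z\le17$. A splitting contains six pairs, and two splittings share two pairs. Hence $u\ge2$. If $u=2$, then up to symmetry $F=\{123,124,34,15,16,25,26\}$, and the middle term of \eqref{r1} violates $(*)$. So $u\ge3$ and $f\le4$.

Let $F_T$ be the set of elements of $F$ that are equal to $T$ or are pairs in $T$. Relation \eqref{r3} says that $F_{134}\setminus F_{156}$ is empty if and only if $F_{156}\setminus F_{134}$ is. Since $S_6$ is doubly transitive on splittings, no $F_T$ properly contains another. In particular all $F_T$ are nonempty. Suppose that some $F_T$ is a single pair, say $\{12\}$. Then $F_{12k}=\{12\}$ for all $k$. These four splittings contain every pair, so $F$ consists of $12$ and the other six splittings, and \eqref{r4} violates $(*)$.

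Thus each of the $10-u\ge f+3$ splittings outside $F$ contains at least two pairs from $F$. Two pairs lie in two common splittings if they are disjoint, and in one otherwise. So $f(f-1)\ge f+3$, and $f\ge3$. If $f=3$ we have equality throughout, which gives $F=\cI_\pi$ for some $\pi$, and \eqref{r3} violates $(*)$.

There remains $f=4$, $u=3$. Three splittings either contain a common pair or lie in some $\tau(\pi)$. In the first case we may take them to be $123,124,125$, so that $16,26\in F$. The other two pairs of $F$ cannot meet all three terms of \eqref{r1} on the indices $3,4,5,6$, contrary to $(*)$. In the second case $F$ contains the pairs of $\pi$. Then the fourth splitting in $\tau(\pi)$ contains at most one pair from $F$, which we have excluded.
\end{proof}

Let $E\subset\Pic(X)_{\mathbb R}$ be the cone spanned by the $\delta_I$, and $E^\circ$ its interior.

\begin{proposition}\label{p:finite}
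The ring $B$ is the normalization of the image $B'$ of $S_0$. In particular it is a finite $S_0$-module, and $B=\bigoplus_{D\in E}R_D$.
\end{proposition}

\begin{proof}
Let $R'$ be the image of $S$. It agrees with $R$ after inverting any $y_\pi$, by Lemma~\ref{l:toric}. The common zeros of the $y_\pi$ have codimension at least two in $\Spec R'$, by Lemma~\ref{l:dimension}. Hence $R$ is the normalization of $R'$.

As in \cite[Section 5]{BM}, the relations \eqref{r2}--\eqref{r5} lower the degree in $y$ of any monomial not lying in $S_0$ or in some $y_\pi S_\pi[y_\pi]$. It follows that $R'\cap B=B'$. A homogeneous integral equation over $R'$ for an element of $B_D$ has coefficients of degrees $jD$, and so has coefficients in $B'$. Finally $B$ is normal, since it is the intersection of $R$ with the valuation rings defined by the $m_\pi$.
\end{proof}

\section{Duality for the boundary subring}\label{s:duality}

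We now prove the following theorem, by comparing $\Spec B$ with a toroidal model.

\begin{theorem}\label{t:duality}
The ring $B$ is Cohen--Macaulay, and $\Ext^6_{S_0}(B,S_0(-\kappa))\cong B_1$.
\end{theorem}

The ten monomials $\theta_T=x_T^2\prod_{ij\subset T}x_{ij}$ have degree $-K$. They have no common zero on $X$: up to symmetry the point strata are $\delta_{12}\cap\delta_{34}\cap\delta_{56}$ and $\delta_{12}\cap\delta_{123}\cap\delta_{56}$, and $\theta_{135}$ vanishes at neither. Averaging their divisors gives $-K\in E^\circ$, and so
\begin{equation}\label{e:interior}
-K-\delta_T=\tfrac12\Big(-K+\sum_{ij\subset T}\delta_{ij}\Big)\in E^\circ .
\end{equation}

The model is an instance of a construction of Altmann and Hausen \cite{AH}. We give the details, since we need it in all characteristics. For $D\in E$ let $\Delta_D$ be the polytope $\{u\in\mathbb R_{\ge0}^{\cI}:\sum u_I\delta_I=D\}$. The edges of all these polytopes are parallel to finitely many integer vectors $w$, the circuits of the configuration $(\delta_I)$. Choose a sequence of blow-ups of boundary strata $\mu\colon Y\to X$ after which the zeros and poles of each rational function $x^w$ are disjoint. This choice is combinatorial, so $Y$ and its simple normal crossings boundary $\partial Y$ are defined over $\Z$. For a component $Z$ of $\partial Y$ set
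\[
c_Z(u)=\sum_Iu_I\ord_Z(\mu^*\delta_I),\qquad n_Z(D)=\min_{\Delta_D}c_Z,\qquad
P(D)=\mu^*D-\sum_Zn_Z(D)Z .
\]
The functions $n_Z$ are rational, piecewise linear and subadditive on $E$.

Consider the components $Z$ through a given point of $Y$. For each $w$, no two of the numbers $c_Z(w)$ have opposite signs. So a vertex of $\Delta_D$ that minimizes the sum of these $c_Z$ minimizes each of them. Hence, for $D$ integral, a multiple of $P(D)$ is globally generated by monomials in the $x_I$. Put
\[
\cW=\Spec_Y\bigoplus_{D\in E\cap\Pic(X)}\cO_Y(\lfloor P(D)\rfloor).
\]

\begin{lemma}\label{l:model}
The variety $\cW$ is normal, Cohen--Macaulay, and proper over $\Spec S_0$. Its canonical sheaf corresponds to $\bigoplus_{D\in E^\circ\cap\Pic(X)}\cO_Y(K_Y+\lceil P(D)\rceil)$. Moreover
\begin{equation}\label{e:adjoint}
H^0(Y,K_Y+\lceil P(D)\rceil)=R_{K+D}\qquad\text{for }D\in E^\circ\cap\Pic(X),
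\end{equation}
and we have $H^0(\cO_\cW)=B$ and $H^0(\omega_\cW)=B_1(K)$.
\end{lemma}

\begin{proof}
Near a point of $Y$, equations for the components $Z_1,\dots,Z_r$ through it give a smooth map to $\mathbb A^r$. There $\cW$ is the base change of $\Spec\kk[\Gamma]\to\mathbb A^r$, where $\Gamma$ is the normal affine monoid
\[
\{(v,D)\in\Z^r\times\Pic(X): D\in E,\ v_i\ge n_{Z_i}(D)\text{ for all }i\}.
\]
So $\cW$ is locally smooth over a toric variety, and is therefore normal and Cohen--Macaulay. The canonical module of $\kk[\Gamma]$ is spanned by the interior monomials times the logarithmic volume form \cite[Theorem 6.3.5]{BH}. This gives the formula for $\omega_\cW$.

The map $\cW\to Y\times\Spec S_0$ is finite, since a multiple of each $P(D)$ is generated by monomials. This proves properness. The ring $H^0(\cO_\cW)$ is normal and lies between $B'$ and $B$, so it equals $B$ by Proposition~\ref{p:finite}.

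The inclusion $\subset$ in \eqref{e:adjoint} follows by pushing forward to $X$. Conversely let $f\in R_{K+D}$. Then $f\theta_T\in B_D$ vanishes to order at least $n_Z(D)$ along $Z$. Some $\theta_T$ does not vanish on $Z$, so $f$ itself vanishes to this order. As $K_Y\ge\mu^*K$, this proves \eqref{e:adjoint}.

Since $m_\pi(K)=-2$ and $m_\pi>0$ on $E^\circ$, we get $H^0(\omega_\cW)\subset B_1(K)$. The degrees of $B_1$ lie in $E$ or in some $Q_\pi+E$. For equality it thus suffices that $Q_\pi-K\in E^\circ$. This follows from \eqref{e:interior}, because $Q_\pi+\delta_T\in E$ for $T\in\tau(\pi)$ by \eqref{r2}.
\end{proof}

We use the following form of Kawamata--Viehweg vanishing, which rests on the method of Deligne and Illusie.

\begin{theorem}[{\cite[Theorem 5.1]{MO}}]\label{t:KV}
Let $Z$ be a smooth projective variety, and $\Lambda$ an ample $\Q$-divisor whose fractional part is supported on a simple normal crossings divisor. Suppose that $\operatorname{char}\kk=0$, or that $\operatorname{char}\kk\ge\dim Z$ and the pair lifts to $W_2(\kk)$. Then $H^i(Z,K_Z+\lceil\Lambda\rceil)=0$ for $i>0$.
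\end{theorem}

In characteristic $2$ this applies to the components of $\partial Y$ but not to $Y$. The next proof gets around this.

\begin{proposition}\label{p:vanishing}
We have $H^i(\cW,\omega_\cW)=0$ for $i>0$.
\end{proposition}

\begin{proof}
Let $D\in E^\circ\cap\Pic(X)$, represented by an integral combination of boundary divisors. We must show that $K_Y+\lceil P(D)\rceil$ has no higher cohomology. Call a divisor \emph{positive} if it is the round-up of an ample $\Q$-divisor supported on $\partial Y$.

We first check that $\lceil P(D)\rceil$ is positive. The polytope $\Delta_D$ has the maximal dimension $9$, and $c_Z$ is not constant on it because some cross-ratio vanishes on $Z$. A rational point $u$ in its relative interior therefore gives a nef divisor $G=\sum(c_Z(u)-n_Z(D))Z\equiv P(D)$ with all coefficients positive. Choose an ample $\Q$-divisor $\Lambda_0$ supported on $\partial Y$, so small that $G\pm\Lambda_0$ are effective. For small $\epsilon>0$ the divisor $P(D)-\epsilon(G-\Lambda_0)$ is ample and has round-up $\lceil P(D)\rceil$. In characteristic zero we are done by Theorem~\ref{t:KV}.

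Next we claim that, for positive divisors $N\le N'$,
\begin{equation}\label{e:monotone}
h^1(K_Y+N')\le h^1(K_Y+N),\qquad h^i(K_Y+N')=h^i(K_Y+N)\quad(i\ge2).
\end{equation}
Join generic ample divisors with round-ups $N$ and $N'$ by a line segment. Along it the round-up increases by one component at a time. A step occurs at an ample $\Lambda$ having an integer coefficient on exactly one component $Z$, and gives an exact sequence
\[
0\to\omega_Y(\lceil\Lambda\rceil)\to\omega_Y(\lceil\Lambda\rceil+Z)\to\omega_Z(\lceil\Lambda|_Z\rceil)\to0 .
\]
The surface $Z$ and its boundary are defined over $\Z$, so the last term has no higher cohomology by Theorem~\ref{t:KV}. This proves \eqref{e:monotone}. Taking $N'-N$ to be a large multiple of the effective ample divisor $G+\Lambda_0$, Serre vanishing shows that $h^i(K_Y+N)=0$ for $i\ge2$ and all positive $N$.

For $h^1$ we use induction on $|D|$. If $K+D\in E$, then $D-\delta_T\in E^\circ$ by \eqref{e:interior}. Subadditivity gives $P(D-\delta_T)\le P(D)$, so \eqref{e:monotone} applies. If $K+D\notin E$, then either $R_{K+D}=0$ by Proposition~\ref{p:finite}, or $R_{K+D}$ is given by \eqref{e:negative}. In both cases \eqref{e:adjoint} shows that $h^0(K_Y+\lceil P(D)\rceil)$ is the same as in characteristic zero. So are $h^2$, $h^3$ and the Euler characteristic. Hence $h^1=0$.
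\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:duality}]
We adapt the splitting argument of Kov\'acs \cite{Kov}. Compute cohomology on $\cW$ by graded \v Cech complexes, using an affine cover of $Y$. The element $1\in B_1$ is a section of $\omega_\cW$ of degree $-K$, and multiplication by it gives
\[
B\longrightarrow\check C(\cO_\cW)\longrightarrow\check C(\omega_\cW)(-K).
\]
The image lies in the subcomplex of $S_0$-modules formed by the degrees where all $m_\pi\ge0$. By Lemma~\ref{l:model} and Proposition~\ref{p:vanishing}, $B$ maps quasi-isomorphically to this subcomplex. So $B$ is a direct summand of $\mathbf R\Gamma(\cO_\cW)$ in the derived category.

Grothendieck duality for $\cW\to\Spec S_0$, which respects the torus action, now shows that $\Ext^{6+i}_{S_0}(B,S_0(-\delta_\cI))$ is a direct summand of $H^i(\omega_\cW)$. It therefore vanishes for $i\ne0$. For $i=0$ it is a nonzero summand of $B_1(K)$, which is torsion-free of rank one over $B'$, so it is all of $B_1(K)$.
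\end{proof}

\section{The syzygies of the boundary subring}\label{s:boundary}

For an $S_0$-module $N$ we abbreviate $\Tor^{S_0}_q(N,\kk)$ to $\Tor_q(N)$. We compute $\Tor(B)$ from the sequence
\begin{equation}\label{e:ses}
0\to B\to B_1\to L_1\to0 .
\end{equation}

By \eqref{e:layers}, $L_1$ is resolved by a sum of Koszul complexes. So $\Tor(L_1)$ lives in the set of degrees
\[
\cD=\{Q_\pi+\delta_F:\pi\in\Pi,\ F\subset\cI_\pi\}.
\]
A class $D\in\cD$ determines $q(D):=|F|=|D|-5$. It also determines the number $a(D)$ of pairs in $F$, since its weight has $2a(D)$ entries $2$ and all others $1$. Let $\Pi_D$ be the set of $\pi$ for which $D$ has this form; $F$ is determined by $D$ and $\pi$. The connecting map of \eqref{e:ses} in degree $D$ is a map
\[
\partial_D\colon\kk^{\Pi_D}=\Tor_{q(D)}(L_1)_D\longrightarrow\Tor_{q(D)-1}(B)_D .
\]
Let $\mathsf M_D$ be the matroid on $\Pi_D$ represented by the images of the basis vectors.

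Write $U_{r,n}$ for the uniform matroid of rank $r$ on $n$ elements. For $\sigma=(ij)(kl)(mn)$ put $p_\sigma=\operatorname{sgn}(ijklmn)\,p_{ij}p_{kl}p_{mn}$. Let $\mathsf P$ be the matroid of these $15$ vectors in the five-dimensional space $V=A_{(1,\dots,1)}$.

Let $\gamma_{ij}$ be the class of a fibre of the map $X\to\overline M_{0,4}$ forgetting $i$ and $j$. Let $\eta_i$ be the pull-back of $-K_{\overline M_{0,5}}$ under the map $\varphi_i$ forgetting $i$. In generating functions $t$ records the homological degree and $z$ the degree in $\Pic(X)$. Set
\[
c(t,z)=\sum_{i<j}\big(tz^{\gamma_{ij}}+t^5z^{\kappa-\gamma_{ij}}\big)
+\sum_{i\ne j}\big(t^2z^{\eta_i-\gamma_{ij}}+t^4z^{\kappa-\eta_i+\gamma_{ij}}\big)
+t^3\sum_i\big(z^{\eta_i}+z^{\kappa-\eta_i}\big).
\]

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc|cccccc}
a(D)&0&0&0&0&0&1&1&1&1&1&1\\
q(D)&0&1&2&3&4&1&2&3&3&4&5\\
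\text{classes}&15&60&45&10&1&45&180&180&45&90&15\\ \hline
\mathsf M_D&U_{0,1}&U_{0,1}&U_{0,2}&U_{1,6}&\mathsf P&U_{0,1}&U_{0,1}&U_{0,1}&U_{1,2}&U_{1,2}&U_{2,3}
\end{array}
\]
\caption{The matroids $\mathsf M_D$ for $a(D)\le1$. They depend only on $a(D)$, $q(D)$ and $|\Pi_D|$.}\label{t:matroids}
\end{table}

\begin{theorem}\label{t:boundary}
The maps $\partial_D$ are surjective. The matroid $\mathsf M_D$ is given by Table~\ref{t:matroids} when $a(D)\le1$, and $\mathsf M_{\kappa-D}$ is its dual. The generating function of $\Tor(B)$ is
\[
1+c(t,z)+t^6z^\kappa+\sum_{D\in\cD}\rk(\mathsf M_D)\,t^{q(D)-1}z^D .
\]
In particular $B$ is a quotient of $S_0$, with Betti numbers $1,30,185,382,330,120,16$.
\end{theorem}

By \eqref{e:classes}, replacing $D$ by $\kappa-D$ replaces $F$ by its complement in $\cI_\pi$. So the theorem describes every $\mathsf M_D$.

\begin{proof}
Let $\mathbf F$ be the minimal resolution of $B$. By Theorem~\ref{t:duality} its dual resolves $B_1$, so
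\begin{equation}\label{e:tordual}
\Tor_q(B)_D\cong\Tor_{6-q}(B_1)^*_{\kappa-D}.
\end{equation}
The weight of $\kappa$ is $(3,\dots,3)$. Hence only weights with all entries in $\{0,1,2,3\}$ occur.

We build $\mathbf F$ one weight at a time. Given $d$, let $\mathbf G\subset\mathbf F$ be generated by the basis elements of weight less than $d$ in the componentwise order. The weight $d$ parts $\mathbf G_d\subset\mathbf F_d$ are complexes of free modules over the ring $C=\kk[x_T]$ in ten variables. The basis elements of weight $d$ are those needed to complete $\mathbf G_d$ minimally to a resolution of the weight $d$ part of $B$.

\smallskip
\noindent\textbf{(1) Weights with an entry $0$ or $3$.}
The entry $d_6$ is the degree on a fibre of $\varphi_6$, and $\varphi_6^*\delta_{ij}=\delta_{ij}+\delta_{ij6}$. A class with $d_6=0$ is uniquely of the form $\varphi_6^*D'+\deg w$, where $w$ is a monomial in the $x_{ij},x_{ij6}$ with $i,j\le5$ that is divisible by no $x_{ij}x_{ij6}$. Its space of sections is $w\cdot\varphi_6^*H^0(D')$. So the part of $R$ with $d_6=0$ is obtained from the Cox ring of $\overline M_{0,5}$ by the flat base change $p_{ij}\mapsto x_{ij}x_{ij6}$, and lies in $B$.

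The Cox ring of $\overline M_{0,5}$ is the Pl\"ucker algebra of $G(2,5)$. It has the Pfaffian resolution with ranks $1,5,5,1$ \cite{BE}, whose degrees pull back to $0$, $\gamma_{6j}$, $\eta_6-\gamma_{6j}$ and $\eta_6$. In weights with an entry $0$ or $3$ we have $\Tor(L_1)=0$, so $\Tor(B)=\Tor(B_1)$. By \eqref{e:tordual}, these weights contribute $1+c(t,z)+t^6z^\kappa$.

\smallskip
\noindent\textbf{(2) The weight $(1,1,1,1,1,1)$.}
Here $\mathbf G_d$ is $C^{15}\to C^{15}$. The target has a basis element for each $\sigma\in\Pi$. The source has a basis element $[e]$ for each pair $e$, namely $x_e$ times the relation \eqref{r1} on the other four indices.

Take $D$ of weight $d$ with all $o_T\le2$, and put $U=\{T:o_T=2\}$. By \eqref{e:model}, $R_D$ is the subspace $V(U)\subset V$ where $\ord_T>0$ for all $T\in U$. In degree $D$ our complex has as a basis the $\sigma$ with $\tau(\sigma)\cap U=\emptyset$ and the $[e]$ with $e\subset T$ for all $T\in U$. We call these \emph{allowed}. The maps are $[e]\mapsto\sum_{\sigma\ni e}\sigma$ and $\sigma\mapsto p_\sigma$. We claim that the cokernel is $B_D$, and that the kernel has dimension $5$, $1$ or $0$ according as $|U|=0$, $|U|=1$ or $|U|\ge2$.

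For $U=\emptyset$ this is the Pl\"ucker presentation of $V$. Otherwise we may assume $123\in U$. We have $\delta_{123}\cong\PP^1\times\PP^1$, and its six boundary curves are cut out by linear forms $\alpha_1,\alpha_2,\alpha_3$ and $\beta_4,\beta_5,\beta_6$, with $\sum\alpha_i=\sum\beta_j=0$. The matchings allowed by $123$ are the nine $\sigma_{ij}=(ij)(i'i'')(j'j'')$, where $\{i,i',i''\}=\{1,2,3\}$ and $\{j,j',j''\}=\{4,5,6\}$. As sections of $h-\delta_{123}$ they restrict to nonzero multiples of $\alpha_i\beta_j$. Since $V(\{123\})\ne V$, restriction identifies $V(\{123\})$ with the four-dimensional space of $(1,1)$-forms. In particular $R_D=0$ if some $o_T>2$, so no degrees were lost above. The six allowed pairs give the row and column relations of the $3\times3$ array $(\sigma_{ij})$. These have exactly one dependency, which involves all six.

The other nine splittings are $T_{ij}=ij'j''$, and $T_{kl}\in\tau(\sigma_{ij})$ exactly when $k\ne i$ and $l\ne j$. So $T_{kl}$ imposes vanishing at the point $\alpha_k=\beta_l=0$. Thus $U\setminus\{123\}$ is a set $U'$ of points of a $3\times3$ grid, and there are four cases.
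\begin{itemize}
\item If $|U'|\le1$, there are $9$ allowed matchings with $6$ relations, or $5$ with $2$ relations. They present the space of forms through $U'$, of dimension $4$ or $3$.
\item If $U'$ is two points not on a ruling, the two allowed matchings form a basis of $V(U)$.
\item If two points of $U'$ lie on a ruling, say $\alpha_k=0$, then $V(U)$ consists of the $\alpha_k\beta$ with $\beta$ vanishing on the points of $U'$ off that ruling. It is presented by three matchings with one relation, by one matching, or by none.
\item Otherwise $U'$ is three points with no two on a ruling, so $U=\tau(\pi)$ for some $\pi$. Nothing is allowed, and $B_D=0$ because $m_\pi(D)=-1$.
\end{itemize}
This proves the claim.

For $U=\{T\}$, choose a block $T^+$ of $T$, with complement $T^-$. The kernel is spanned by $g_T=\sum_{e\subset T^+}[e]-\sum_{e\subset T^-}[e]$. These ten vectors span the kernel for $U=\emptyset$: the coefficients of $[1k]$ and $[2k]$ show that $g_{123},g_{124},g_{125},g_{126},g_{134}$ are independent. So $\mathbf F$ acquires one basis element in $\mathbf F_2$ of each degree $h-\delta_T$, five in $\mathbf F_3$ of degree $h$, and nothing else. The last five span the space of linear relations among the $g_T$.

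This space is a copy of $V$. For $f\in V$ let $f(T)$ be its value when $(a_i,b_i)$ is $(1,0)$ on $T^+$ and $(0,1)$ on $T^-$. It vanishes exactly when $\ord_Tf>0$, so $f\mapsto(f(T))_T$ is injective. Moreover $\sum_Tf(T)g_T=0$. It suffices to check this for $f=p_{12}p_{34}p_{56}$, where it reads $g_{135}+g_{146}+g_{236}+g_{245}=0$, the subscripts being the blocks $T^+$.

To find $\partial$, fix $\pi$, and let $\varepsilon_F$ be the basis of its Koszul complex. The connecting map is induced by a chain map $\phi$, with $\phi(\varepsilon_F)\in\mathbf F_{|F|-1}$ and with $\phi(\varepsilon_T)$ a lift of $x_Ty_\pi\neq0$. For $F\subset\tau(\pi)$, the element $\phi(\varepsilon_F)$ lies in the degree with $U=\tau(\pi)\setminus F$. Its boundary is $\sum_{T\in F}\pm x_T\phi(\varepsilon_{F\setminus T})$ when $|F|\geq2$. The summands involve disjoint sets of basis elements of $\mathbf F_d$. For $|F|=2$ this is because no matching is allowed by all of $\tau(\pi)$. For $|F|=3$ it is because no pair lies in three splittings of $\tau(\pi)$. For $|F|=4$ the summands correspond to distinct $g_T$.

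By induction $\phi(\varepsilon_F)\ne0$ for all nonempty $F\subset\tau(\pi)$. For $|F|=3$ this gives $U_{1,6}$. For $F=\tau(\pi)$ we get a nonzero $f\in V$ with $f(T)=0$ for $T\notin\tau(\pi)$, and this is a multiple of $p_\pi$ by the third case above. So $\mathsf M_h=\mathsf P$.

\smallskip
\noindent\textbf{(3) The weight $(2,2,1,1,1,1)$.}
As $x_{12}$ is a nonzerodivisor, we may work modulo $x_{12}$, which we indicate by a bar. The remaining variables, and the basis elements of $\mathbf G$, satisfy $d_1+d_2\le d_3+\dots+d_6$. Equality holds for $d$. So, with $\{i,j,k,l\}=\{3,4,5,6\}$, the complex $\overline{\mathbf G}_d$ has the following basis:
\begin{itemize}
\item the six monomials $v_{ij}=x_{1i}x_{1j}x_{2k}x_{2l}$, equal to $\xi_i\xi_j$ in the chart \eqref{e:chart};
\item the twelve products of $x_{1k}x_{2l}$ with the relation \eqref{r1} on $1,2,i,j$;
\item the eight products of $x_{1l}$ or $x_{2l}$ with a Pfaffian syzygy omitting $l$.
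\end{itemize}
Modulo $x_{12}$, each of these relations has two terms and each syzygy has three, with monomial coefficients having no common factor. They are the edges and triangles of an octahedron with vertices $v_{ij}$, in which $v_{ij}$ is opposite $v_{kl}$. Thus $\overline{\mathbf G}_d$ is a cellular complex in the sense of \cite{BS}. Its degree $D$ part is the chain complex of the subcomplex of the octahedral sphere induced on the set $W(D)$ of those $v_{ij}$ having a $C$-multiple of degree $D$. The order of $\xi_i\xi_j$ is $4$ at $1ij$, $0$ at $1kl$, $2$ at the other four splittings separating $1$ and $2$, and $1$ at those containing $12$.

We check that $H_0(\overline{\mathbf G}_d)\to\overline B_d$ is bijective. If all $o_{12k}\le1$, the conditions \eqref{e:model} are monomial in the basis $\xi_i\xi_j$ of $A_d$, so $W(D)$ spans $R_D$. If, say, $o_{123}>1$, then every element of $R_D$ vanishes where $\xi_4=\xi_5=\xi_6$. It thus vanishes at $\xi=(1,1,1,1)$, and so is divisible by $x_{12}$. By part (2) and \eqref{e:negative} we get $R_D\subset R'$, so $B_D=B'_D$. This proves surjectivity.

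No $C$-monomial multiple of a vertex is divisible by $x_{12}$, so the map is injective when $W(D)$ is connected. The only other case is an opposite pair, say $W(D)=\{v_{34},v_{56}\}$. Up to a scalar, the only combination divisible by $x_{12}$ in $R$ is $x_{12}y_\pi w$, with $\pi=(12)(34)(56)$ and $w\in C$ a monomial. No $x_T$ with $T\in\tau(\pi)$ divides $w$, as otherwise $W(D)$ would be larger. So $y_\pi w\notin B$, and this combination is nonzero in $\overline B$.

Among the induced subcomplexes, only the three equatorial squares and the whole sphere have higher homology. We kill it by attaching the three squares, then the six pyramids over them, and then two $4$-cells for the two independent relations among the boundaries of the pyramids. The resulting resolution is minimal over $C$. Let $D_W$ be the least degree with $W(D)=W$. We have found $r-1$ new basis elements in degree $D_W$ and homological degree $|W|-2$, whenever $W$ contains $r\ge1$ opposite pairs. For such $W$,
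\[
D_W=h+\delta_{12}-\sum_{v_{ij}\notin W}\delta_{1kl}.
\]
These are exactly the classes of weight $d$ in $\cD$, and $\Pi_{D_W}$ corresponds to the $r$ opposite pairs.

The augmentation maps $\overline B_d=H_0(\overline{\mathbf G}_d)$ onto a shifted monomial ideal of $C$ with six generators. The Taylor resolution of this ideal has generators of degree $D_W$ only in homological degree $|W|-1$. So the new classes in $\Tor^C(\overline B_d,\kk)$ come from the kernel of the augmentation. That kernel is spanned by the elements $x_{12}y_\pi w$ above, which vanish in $\overline{B_1}$. Hence $\Tor(B)\to\Tor(B_1)$ is zero in weight $d$, and $\partial_{D_W}$ is surjective. Its kernel is a line, invariant under the stabilizer of $D_W$ in $S_6$. This group is transitive on $\Pi_{D_W}$, so the line has full support and $\mathsf M_{D_W}=U_{r-1,r}$.

\smallskip
\noindent\textbf{(4) The weights $(2,2,2,2,1,1)$ and $(2,2,2,2,2,2)$.}
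Applying $\Ext_{S_0}(-,S_0(-\kappa))$ to \eqref{e:ses} gives
\[
0\to B\to B_1\to\Ext^7_{S_0}(L_1,S_0(-\kappa))\to0 .
\]
The first map is a nonzero map of degree zero between fractional ideals, so it is a scalar multiple of the inclusion. Thus \eqref{e:ses} is isomorphic to its dual. The resulting identification of the last term with $L_1$ agrees with the self-duality of the Koszul complexes up to a scalar for each $\pi$, since $(L_1)_{Q_\pi}$ is one-dimensional.

It follows that the maps $\Tor(B)\to\Tor(B_1)$ in degrees $D$ and $\kappa-D$ are transposes of each other. By (2) and (3) they vanish in the present weights, so $\partial$ is surjective. Likewise $\Tor(B_1)_{\kappa-D}\to\Tor(L_1)_{\kappa-D}$ is the transpose of $\partial_D$. Hence $\ker\partial_{\kappa-D}=(\ker\partial_D)^\perp$ after rescaling coordinates, and the two matroids are dual.
\end{proof}

\section{The syzygies of the Cox ring}\label{s:syz}

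We now adjoin the variables $y_\pi$. Let $\cD'$ consist of the $D\in\cD$ with $1\le q(D)\le6$, together with $0$ and $\kappa$. For these two classes set
\[
q(0)=0,\quad q(\kappa)=7,\quad\Pi_0=\Pi_\kappa=\Pi,\quad\mathsf M_0=U_{14,15},\quad\mathsf M_\kappa=U_{1,15}.
\]
For $J\subset\Pi_D$ let $\nul_D(J)=|J|-\rk(J)$ and $\cork_D(J)=\rk(\mathsf M_D)-\rk(J)$, with ranks taken in $\mathsf M_D$. For $G\subset\Pi$ put $Q_G=\sum_{\pi\in G}Q_\pi$.

\begin{theorem}\label{t:betti}
The generating function $\sum_{i,D}\dim\Tor_i^S(R,\kk)_D\,t^iz^D$ equals
\begin{equation}\label{e:betti}
\sum_{G\subset\Pi}t^{|G|}z^{Q_G}\Big(c(t,z)+\sum_{D\in\cD'}t^{q(D)}z^D\big(\nul_D(\Pi_D\setminus G)+t^{-1}\cork_D(\Pi_D\setminus G)\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Write $\kk[y]=\kk[y_\pi:\pi\in\Pi]$. We use the spectral sequence
\[
\mathrm E^2_{p,q}=\Tor_p^{\kk[y]}(\Tor_q(R),\kk)\Longrightarrow\Tor^S_{p+q}(R,\kk).
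\]
Define the \emph{level} of a class of degree $D$ in $\mathrm E^2_{p,q}$ to be $|D|-5p-q$, and that of a class in a module $\Tor_q(N)$ to be $|D|-q$. The terms of $c(t,z)$ have
\begin{equation}\label{e:levels}
(q,\text{level})=(1,3),\ (2,4),\ (3,4),\ (3,7),\ (4,7),\ (5,8).
\end{equation}
The other classes of $\Tor(B)$ have level $0$ (degree $0$), level $6$ (degrees in $\cD$), or level $11$ (degree $\kappa$).

We first find the $\kk[y]$-module $\Tor(R)$. By Lemma~\ref{l:toric} the ring $R[y_\pi^{-1}]$ is free over $S_\pi$. Modulo the variables of $S_\pi$, the relations show that all $x_I$, and all $y_{\pi'}$ with $\pi'\ne\pi$, are zero in it. Hence
\[
\Tor(R[y_\pi^{-1}])=\kk[y_\pi^{\pm1}]\otimes\textstyle\bigwedge\kk^{\cI_\pi},
\]
with the other $y_{\pi'}$ acting as zero. The same argument applies to $R/B=\bigoplus_\pi S_\pi[y_\pi^{\pm1}]/S_\pi[y_\pi^{-1}]$. So $\Tor(R/B)$ has a basis of elements $y_\pi^j\varepsilon_F$ with $j\ge1$ and $F\subset\cI_\pi$, of level $5j$.

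The connecting map $\Tor_q(R/B)\to\Tor_{q-1}(B)$ raises the level by one. For $j=1$ it is $\partial$. For $j\ge2$ it can be nonzero only on the elements $y_\pi^2\varepsilon_{\cI_\pi}$, of degree $\kappa$. There it agrees with the connecting map $\Tor_7(L_2)_\kappa\to\Tor_6(B_1)_\kappa$, which is the transpose of the degree zero part of
\[
B=\Ext^6_{S_0}(B_1,S_0(-\kappa))\longrightarrow\Ext^7_{S_0}(L_2,S_0(-\kappa))=\textstyle\bigoplus_\pi S_\pi .
\]
On $B$-modules, $\Ext^6_{S_0}(-,S_0(-\kappa))=\Hom_B(-,B_1)$. So if the displayed map killed $1$, the identity of $B_1$ would extend to $B_2$. This is impossible, as $B_2\ne B_1$ is torsion-free of rank one. By symmetry all fifteen elements $y_\pi^2\varepsilon_{\cI_\pi}$ have nonzero image. We obtain a surjection $\partial_\kappa\colon\kk^\Pi\to\kk$ representing $U_{1,15}$.

Let $\partial_0$ be the quotient map $\kk^\Pi\to\kk^\Pi/\kk(1,\dots,1)$, which represents $U_{14,15}$. For $D\in\cD'$ define a $\kk[y]$-module $N_D$ by
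\begin{equation}\label{e:ND}
0\to N_D\to\bigoplus_{\pi\in\Pi_D}\kk[y_\pi]\to\operatorname{im}\partial_D\to0,
\end{equation}
where the last map applies $\partial_D$ to the constant terms. In particular $N_0=\kk[y]/(y_\pi y_{\pi'}:\pi\ne\pi')$.

Multiplication by $y_\pi$ preserves $q$ and raises the level by $5$. So $\Tor(R)$ is the direct sum of two submodules. The first, in levels not divisible by $5$, has generating function $c(t,z)$, and the $y_\pi$ annihilate it by \eqref{e:levels}. The second is
\[
\bigoplus_{D\in\cD'}N_D(-D),\qquad\text{with $N_D(-D)$ in homological degree $q(D)$.}
\]
For $q>0$ the module structure is as stated because this part embeds in $\bigoplus_\pi\Tor_q(R[y_\pi^{-1}])$. For $q=0$ it follows from \eqref{r4} and \eqref{r5}.

Now $\Tor^{\kk[y]}(\kk,\kk)$ has a basis indexed by the subsets $G\subset\Pi$. The space $\Tor^{\kk[y]}(\kk[y_\pi],\kk)$ maps isomorphically to the span of those $G$ with $\pi\notin G$. The map on $\Tor$ induced by the surjection in \eqref{e:ND} is therefore the direct sum, over $G$, of the restrictions $\kk^{\Pi_D\setminus G}\to\operatorname{im}\partial_D$. The kernel of this restriction contributes to $\Tor^{\kk[y]}_{|G|}(N_D,\kk)$, and its cokernel to $\Tor^{\kk[y]}_{|G|-1}(N_D,\kk)$. So \eqref{e:betti} is the generating function of $\mathrm E^2$.

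The differential on the $r$th page, $r\ge2$, lowers $p$ by $r$ and raises the level by $4r+1\ge9$. Every class of $\mathrm E^2$ has level between $3$ and $10$, with two exceptions. The unit has level $0$, but it has $p=0$ and so supports no differential. The class with $D=\kappa$ and $G=\Pi$ has level $15$, but it has $p=14$ and so receives none. Hence $\mathrm E^2=\mathrm E^\infty$.
\end{proof}

The field enters \eqref{e:betti} only through the matroid $\mathsf P$. Call a set of five matchings a \emph{total} if it uses every pair once. There are six totals.

\begin{lemma}\label{l:matroid}
The matroid $\mathsf P$ is the same in all characteristics other than $2$. In these characteristics, the sums $\lambda_s$ of the coranks of its $s$-element subsets are
\[
(\lambda_0,\dots,\lambda_9)=(5,60,315,925,1590,1530,945,375,90,10),
\]
and $\lambda_s=0$ for $s>9$. In characteristic $2$ the rank of each total drops from $5$ to $4$, and no other rank changes.
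\end{lemma}

\begin{proof}
Each matching lies in two totals. This classically identifies $\Pi$ with the edges of the complete graph on the six totals, in such a way that the three matchings through a pair become three disjoint edges; see \cite{HMSV}. Over $\Z$, the module $V$ is free of rank five, and is generated by the $p_\sigma$ subject to $\sum_{\sigma\ni e}p_\sigma=0$. Sending each edge to its incidence vector gives a surjection, and hence an isomorphism,
\[
V\longrightarrow\{v\in\Z^6:\textstyle\sum v_i\text{ is even}\}/\Z(1,\dots,1).
\]

Five edges span a sublattice of finite index exactly when their graph has just one bipartite component, and this is a tree with colour classes of sizes $r\ne r'$. If the tree is spanning, the index is $|r-r'|/2$. If not, there is one other component, containing one odd cycle; then $r+r'\le3$ and the index is $|r-r'|$. So the index is $1$, except for the six stars, where it is $2$. The stars are the totals. A set properly containing a star contains a basis of index $1$, and a proper subset of a star lies in such a basis. This proves the statements about the characteristic.

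Away from characteristic $2$, the hyperplanes of $\mathsf P$ are $10$ graphs $K_{3,3}$, $15$ graphs $K_4\sqcup K_2$ and $30$ graphs $K_{1,4}$. The only other proper flats with more than three elements are the $45$ graphs $K_{2,2}\sqcup K_2$, each of corank two and contained in three hyperplanes. So for $s\ge4$,
\[
\lambda_s=10\tbinom9s+15\tbinom7s+30\tbinom4s-45\tbinom5s .
\]
For $s\le3$ the only dependent sets are the $15$ triples of disjoint edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
First let $\kk$ be a field, which we may extend to its algebraic closure. Put $\nu_s=\lambda_s+(s-5)\binom{15}s$, the sum of the nullities of the $s$-element subsets of $\mathsf P$. At $z=1$, the matroids $U_{14,15}$ and $\mathsf P^*$ contribute
\[
g(t)=1+\sum_{i\ge1}i\tbinom{15}{i+1}t^i+\sum_{s\ge0}(\nu_s+\lambda_st)\,t^{s+2}
\]
to \eqref{e:betti}, and their duals contribute $t^{21}g(1/t)$. The matroids $U_{1,6}$ and $U_{5,6}$ contribute
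\[
50(1+t)^{11}(t^3+3t^4+5t^5+3t^6+t^7).
\]
Apart from the factor $t^{q(D)}$, each loop, coloop or $U_{1,2}$ contributes $(1+t)^{14}$, each $U_{2,3}$ contributes $(1+2t)(1+t)^{13}$, and each $U_{1,3}$ contributes $(2+t)(1+t)^{13}$. Together with $c(t,1)(1+t)^{15}$, these sum to
\[
(1+t)^{13}(120t+465t^2+687t^3+714t^4+687t^5+465t^6+120t^7).
\]
Adding up gives the table in (3). In characteristic $2$ both $\lambda_5$ and $\nu_5$ increase by $6$, which adds $6(t^7+t^8+t^{13}+t^{14})$.

Since $b_0=1$, the ring $R$ is a quotient $S/\mathfrak a$. Its projective dimension $21$ equals its codimension, and $b_{21}=1$, so it is Gorenstein. This proves (2) and (3).

Let $\mathfrak m$ be the ideal of the variables. Each variable is the only monomial of its degree, so $\mathfrak a\subset\mathfrak m^2$ and $\mathfrak m\mathfrak a\subset\mathfrak m^3$. The $210$ relations of types \eqref{r2}--\eqref{r5} have distinct quadratic terms. The $15$ of type \eqref{r1} are minimal generators in the distinct degrees $\gamma_{ij}$, by part (1) of the proof of Theorem~\ref{t:boundary}. So the $225$ relations are independent in $\mathfrak a/\mathfrak m\mathfrak a$. As $b_1=225$, they generate $\mathfrak a$.

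The $40$ generators are defined over $\Z$. Thus $H^0(\M,\cO(D))\otimes\kk\to H^0(\M\otimes\kk,\cO(D))$ is surjective for every field $\kk$ and every $D$. By cohomology and base change, the free $\Z$-modules $H^0(\M,\cO(D))$ commute with arbitrary base change. The complex $S^{225}\to S\to R\to0$ over $\Z$ consists in each degree of free modules of finite rank, and it is exact at $S$ and $R$ modulo every prime. It is therefore exact over $\Z$, and so over every $\kk$. This proves (1).
\end{proof}

\section{Linear systems}\label{s:linear}

We close with two applications. The first expresses the dimension of every complete linear system on $\M$ through vector partition functions. It is immediate from Theorem~\ref{t:boundary} and \eqref{e:layers}.

\begin{corollary}\label{c:hilbert}
Over every field, the series $\sum_Dh^0(\M,D)z^D$ equals
\[
\frac{1+c(-1,z)+z^\kappa-\sum_{D\in\cD}(-1)^{q(D)}\rk(\mathsf M_D)z^D}{\prod_{I\in\cI}(1-z^{\delta_I})}
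+\sum_{\pi\in\Pi}\frac{z^{Q_\pi}}{(1-z^{Q_\pi})\prod_{I\notin\cI_\pi}(1-z^{\delta_I})}.
\]
\end{corollary}

\begin{remark}
This offers a numerical check on Theorem~\ref{t:boundary}. Replacing $z^D$ by $z^{|D|}$ turns the first numerator into
\[
1-15z^4+30z^6-21z^7+155z^8-370z^9+294z^{10}-75z^{11}+15z^{12}-15z^{13}+z^{17}.
\]
This is divisible by $(1-z)^6$, as it must be for a ring of codimension six. The quotient gives the $h$-vector $(1,6,21,56,111,162,177,111,56,21,6,1)$ of $B$, which thus has degree $729$.
\end{remark}

The second application explains why Section~\ref{s:duality} could not rely on Frobenius splitting.

\begin{corollary}\label{c:split}
In characteristic $2$, the variety $\M$ is not Frobenius split.
\end{corollary}

\begin{proof}
Since $-K\in E$, the space $R_{-K}$ is spanned by monomials $x^u$. The equation $\sum u_I\delta_I=-K$ is equivalent to $\sum u_T=2$ and $u_{ij}=\frac12\sum_{T\supset ij}u_T$. Its nonnegative integer solutions give only the $\theta_T$. In characteristic $2$, duality identifies $R_{-K}$ with the space of maps $\operatorname{Fr}_*\cO_X\to\cO_X$. Because $x_T^2$ divides $\theta_T$, the corresponding map has image in the ideal of $\delta_T$. It sends $1$ to a constant, which must then be $0$. So every such map kills $1$.
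\end{proof}

\begin{thebibliography}{HMSV}

\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[BS]{BS} D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem[BM]{BM} M.~Bernal Guill\'en and D.~Maclagan, \emph{A presentation for the Cox ring of $\overline M_{0,6}$}, arXiv:1712.08193.

\bibitem[Br]{Braun} L.~Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

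\bibitem[Ca]{Cas} A.-M.~Castravet, \emph{The Cox ring of $\overline M_{0,6}$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3851--3878.

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{$\overline M_{0,n}$ is not a Mori dream space}, Duke Math. J. \textbf{164} (2015), 1641--1667.

\bibitem[GOST]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem[GK]{GK} J.~L.~Gonz\'alez and K.~Karu, \emph{Some non-finitely generated Cox rings}, Compos. Math. \textbf{152} (2016), 984--996.

\bibitem[HKL]{HKL} J.~Hausen, S.~Keicher and A.~Laface, \emph{On blowing up the weighted projective plane}, Math. Z. \textbf{290} (2018), 1339--1358.

\bibitem[HMSV]{HMSV} B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{A description of the outer automorphism of $S_6$, and the invariants of six points in projective space}, J. Combin. Theory Ser. A \textbf{115} (2008), 1296--1303.

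\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Ko]{Kov} S.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem[LV]{LV} A.~Laface and M.~Velasco, \emph{Picard-graded Betti numbers and the defining ideals of Cox rings}, arXiv:0707.3251.

\bibitem[MO]{MO} K.~Matsuki and M.~Olsson, \emph{Kawamata--Viehweg vanishing as Kodaira vanishing for stacks}, Math. Res. Lett. \textbf{12} (2005), 207--217; arXiv:math/0212259.

\bibitem[PW]{PW} J.~Park and J.~Won, \emph{Hilbert functions of Cox rings of del Pezzo surfaces}, arXiv:1508.05712.

\end{thebibliography}

\end{document}
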